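\documentclass[fleqn,preprint,3p,a4paper]{elsarticle}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{booktabs,mathrsfs,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\cc}{\mathfrak c}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Suc}{\operatorname{Suc}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}

\begin{document}
\begin{frontmatter}

\title{Core-compact function spaces and sobriety of meet-continuous dcpos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jia asked whether a directed-complete partial order (dcpo) must be Scott sober when its function space is core-compact and meet-continuous. Xu and Ji proved this for $L$-dcpos. We construct a pointed dcpo $\PP$ that is not Scott sober, although both $\PP$ and $[\PP\to\PP]$ are second countable, core-compact and meet-continuous. The construction assumes that the unit interval is not a union of fewer than $2^{\aleph_0}$ closed null sets. This follows from the continuum hypothesis and from Martin's axiom, so an affirmative answer to Jia's question cannot be proved in ZFC. The dcpo $\PP$ is neither coherent nor an $L$-dcpo, and it is not bicomplete. Its directed completeness rests on a transfinite lower bound for pointer chasing. We also prove, in ZFC, that a dcpo with a core-compact function space is Scott sober exactly when each of its decreasing sequences with a lower bound has an infimum.
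\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}
A hypothesis on the function space $[P\to P]$ restricts a dcpo $P$ far more than the same hypothesis on $P$. Jung proved that a dcpo with a continuous function space has infima of filtered subsets~\cite{Jung}. Jia, Jung and Li proved that a core-compact function space forces meet-continuity. They went on to show that a cartesian closed full subcategory of pointed locally compact sober dcpos consists of stably compact dcpos or of $L$-dcpos~\cite{JJL}. Jia asked whether sobriety is automatic in this setting~\cite[Question~4.5.8]{Jia}. The first part of his question asks whether every core-compact meet-continuous dcpo $P$ is sober. The second part places these two hypotheses on $[P\to P]$.

Xu and Ji answered both parts affirmatively for $L$-dcpos~\cite[Section~5.2]{XuJi}. Chen then refuted the first part with a second countable example~\cite{Chen}. He proved that locally compact meet-continuous dcpos are sober~\cite{HeMC}, and constructed a locally compact dcpo that is not sober~\cite{HeLC}. To our knowledge, the second part has remained open.

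We give a negative answer to the second part under the following hypothesis, in which $\cc=2^{\aleph_0}$:
\begin{equation}\tag{E}\label{hyp}
 [0,1]\text{ is not a union of fewer than }\cc\text{ closed sets of Lebesgue measure zero.}
\end{equation}
Closed null sets are nowhere dense, so \eqref{hyp} holds as soon as the covering number of either the null ideal or the meagre ideal is $\cc$. In particular, it follows from the continuum hypothesis and from Martin's axiom~\cite{BJ}. Assuming \eqref{hyp}, Section~\ref{sec:example} constructs a non-sober pointed dcpo $\PP$ such that $\PP$ and $[\PP\to\PP]$ are second countable, core-compact and meet-continuous (Theorem~\ref{ex:main}). Hence ZFC, if consistent, does not prove an affirmative answer. We do not know whether \eqref{hyp} can be removed. It enters only through Proposition~\ref{ptr:oracles}.

The dcpo $\PP$ is a subset of an explicit complete lattice $L$, and $[\PP\to\PP]$ is identified with a subset of $[L\to L]$. Each subset has the same lattice of Scott open sets as its ambient lattice. For this to hold, $\PP$ must be closed under approximations to \emph{every} continuous self-map of $L$. At the same time it must be closed under directed suprema and omit the top of $L$. We reconcile these demands by making each approximation apply its own table, called an oracle, to the finite sets carried by its argument. An element of $\PP$ then determines an ordinal that records how it was generated. This ordinal cannot increase along the order, and this makes directed suprema computable by induction.

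Section~\ref{sec:positive} identifies the missing condition, in ZFC and without countability assumptions. A dcpo with a core-compact function space is sober if and only if its decreasing sequences with lower bounds have infima (Theorem~\ref{pos:main}). This contains the function-space result of Xu and Ji.

The lattice $L$ of Section~\ref{sec:lattice} is a variant of the compact semilattices without small semilattices due to Lawson and Gierz; see~\cite{Lawson} and~\cite[Section~VI-4]{GHK}. Transfinite constructions of directed suprema occur in~\cite{Chen,HeLC}, and \cite{HeLC} uses an order-reversing ordinal rank. Section~\ref{sec:pointer} adapts the round-by-round analysis of pointer chasing from communication complexity~\cite{NW}, and handles auxiliary input by a moment argument as in~\cite{IK}. The positive results adapt arguments of He and Zhang~\cite{HZ} and of Jung~\cite{Jung}.

Section~\ref{sec:questions} lists further properties of the example and two open questions.

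\section{Preliminaries and approximating sub-dcpos}\label{sec:prelim}
Our terminology follows~\cite{GHK}. We write $\N=\{0,1,2,\ldots\}$, and use ``increasing'' and ``decreasing'' in the weak sense. For a dcpo $P$, the Scott topology is $\sigma(P)$, the Scott space is $\Sigma P$, and $[P\to P]$ is the dcpo of Scott-continuous self-maps under the pointwise order. A topological adjective applied to $P$ refers to $\Sigma P$. Thus $P$ is \emph{core-compact} if $\sigma(P)$ is a continuous lattice. It is \emph{sober} if its irreducible Scott closed sets are principal ideals, and \emph{coherent} if binary intersections of compact upper sets are compact.

The dcpo $P$ is \emph{meet-continuous} if $x\in\cl(\dn x\cap\dn D)$ whenever $D$ is directed and $x\leq\sup D$. It is an \emph{$L$-dcpo} if its principal ideals are complete lattices, and \emph{bicomplete} if its filtered subsets have infima. We use the following known facts.

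\begin{lemma}\label{pre:facts}
\begin{enumerate}[\rm (1)]
\item Let $V\ll U$ in the lattice of open sets of a space. If all members of a filtered family of closed sets meet $V$, then their intersection meets $U$. In particular, a sequence in $V$ that decreases in the specialization order has a lower bound in $U$.
\item If $P$ is meet-continuous, $U\in\sigma(P)$ and $x\in P$, then $\up(U\cap\dn x)$ is Scott open~\cite[Section~III-2]{GHK}.
\item A core-compact complete lattice is sober~\cite[Theorem~2.5.8]{Jia}.
\item If $[P\to P]$ is core-compact, then $P$ is core-compact and meet-continuous~\cite[Proposition~2.7.9 and Theorem~3.4.2]{Jia}.
\end{enumerate}
\end{lemma}

Part (1) is the definition of $\ll$, stated for complements.

Call a complete lattice $T$ \emph{admissible} if it is second countable and core-compact and, for every $A\subseteq T$, each point of the Scott closure of $A$ is the supremum of an increasing sequence in $\dn A$. The next lemma is a one-sided version of a standard argument for compact metrizable semilattices.

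\begin{lemma}\label{pre:admissible}
Let $T$ be a complete lattice, and let $\tau\subseteq\sigma(T)$ be a second countable core-compact topology whose specialization order is the order of $T$. If binary meet is jointly $\tau$-continuous, then $\tau=\sigma(T)$ and $T$ is admissible.
\end{lemma}
\begin{proof}
Let $x\in\cl_\tau A$. Choose a base $(V_k)_{k\geq1}$ of open neighbourhoods of $x$ with $V_{k+1}\ll V_k$ and $V_{k+1}\wedge V_{k+1}\subseteq V_k$, and choose $a_k\in A\cap V_{k+2}$. Downward induction on $k$ gives
\[
 a_k\wedge\cdots\wedge a_l\wedge x\in V_{k+1}\qquad(k\leq l).
\]
By Lemma~\ref{pre:facts}(1), the element $x_k=x\wedge\inf_{l\geq k}a_l$ lies in $V_k$. The sequence $(x_k)$ is increasing and lies in $\dn x\cap\dn A$. Its supremum belongs to every $V_k$, and so equals $x$. Thus every Scott closed set is $\tau$-closed, and both conclusions follow.
\end{proof}

A subset $Q$ of a complete lattice $T$ is an \emph{approximating sub-dcpo} if it is closed under directed suprema and satisfies the following conditions.
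\begin{enumerate}
\item[(A1)] If $x\in U\in\sigma(T)$, then $Q\cap U\cap\dn x\neq\emptyset$.
\item[(A2)] If an increasing sequence $(x_k)$ in $T$ has supremum $x\in Q$, then some increasing sequence $(y_k)$ in $Q$ with $y_k\leq x_k$ also has supremum $x$.
\end{enumerate}

\begin{lemma}\label{pre:approx}
Let $Q$ be an approximating sub-dcpo of an admissible lattice $T$. Then $U\mapsto U\cap Q$ is an order isomorphism from $\sigma(T)$ onto $\sigma(Q)$, and $Q$ is second countable, core-compact and meet-continuous.
\end{lemma}
\begin{proof}
Directed suprema in $Q$ are computed in $T$, so the map is well defined. It reflects inclusion: if $x\in U\setminus U'$, then the point supplied by (A1) also lies in $U\setminus U'$.

Let $A\subseteq Q$ and $x\in Q\cap\cl_{\Sigma T}A$. By admissibility and (A2), $x$ is the supremum of an increasing sequence in $Q\cap\dn A$. If $A$ is Scott closed in $Q$, this gives $x\in A$. Hence the map is onto, and $Q$ is second countable and core-compact. If $A$ is directed and $x\in Q$ satisfies $x\leq\sup A$, the same sequence proves meet-continuity.
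\end{proof}

\section{A lattice with a core-compact function space}\label{sec:lattice}
\subsection{Construction and Scott topology}
We fix parameters by recursion on $n\geq1$. Given $N_1,\ldots,N_{n-1}$, put
\[
 q_n=\max\{2n+5,\,2^{N_1+\cdots+N_{n-1}}\},\qquad
 s_n(t)=q_n^{\,2^{nt}}\quad(t\geq0),\qquad K_n=s_n(1).
\]
Let $\varphi_n(j)=2^jK_n^2+(n+2)j$, and let $b_n$ be the result of applying $\varphi_n$ to $1$ exactly $n$ times. Choose a perfect square $N_n$ so large that
\begin{equation}\label{lat:N}
 N_n\geq(4b_n^2)^6,\qquad (N_n+1)^{b_n}\,2^{-\sqrt{N_n}}\leq 1/n,
\end{equation}
and put $I_n=\{0,\ldots,N_n-1\}$. Then $n<q_n\leq K_n\leq b_n\leq N_n<q_{n+1}$.

For $B\subseteq I_n$, let $\ell_n(B)$ be the least $t\in[0,1]$ such that $t=1$ or $|B|\leq s_n(t)$. Since $s_n(t)^2=s_n(t+1/n)$, for all $t\geq0$ we have
\begin{equation}\label{lat:union}
 j\leq s_n(t),\quad \ell_n(B_1),\ldots,\ell_n(B_j)\leq t
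 \quad\Longrightarrow\quad \ell_n(B_1\cup\cdots\cup B_j)\leq t+1/n.
\end{equation}
Let $L$ consist of all $x=(t(x),x_1,x_2,\ldots)$ with $t(x)\in[0,1]$, $x_n\subseteq I_n$ and $\ell_n(x_n)\leq t(x)$ for every $n$. We call $x_n$ the $n$th \emph{block} of $x$. Order $L$ by
\[
 x\leq y\quad\Longleftrightarrow\quad t(x)\geq t(y)\text{ and }x_n\supseteq y_n\text{ for all }n.
\]
This is a complete lattice, with $\bot=(1,I_1,I_2,\ldots)$ and $\top=(0,\emptyset,\emptyset,\ldots)$. A nonempty supremum is obtained by taking the infimum of the first coordinates and intersecting the blocks. For nonempty $X\subseteq L$, the element $v=\inf X$ is given by
\begin{equation}\label{lat:inf}
 v_n=\bigcup_{u\in X}u_n,\qquad t(v)=\max\Bigl\{\sup_{u\in X}t(u),\ \sup_n\ell_n(v_n)\Bigr\}.
\end{equation}

The set $L$ is closed in the compact metrizable space $[0,1]\times\prod_n2^{I_n}$. The word \emph{metric} will refer to this topology. The order is metrically closed, and directed sets converge metrically to their suprema. Binary meet is metrically continuous. Indeed, by \eqref{lat:union}, restricting the last supremum in \eqref{lat:inf} to $n\leq m$ changes $t(x\wedge y)$ by at most $1/m$, and the restricted expression is continuous.

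For rational $r>0$ and $\mathbf B=(B_1,\ldots,B_m)$ with $B_n\subseteq I_n$, define the \emph{basic set}
\[
 V(r,\mathbf B)=\{x\in L:t(x)<r,\ x_n\subseteq B_n\text{ for }n\leq m\}.
\]
The set obtained by writing $t(x)\leq r$ instead is called a \emph{box}.

\begin{proposition}\label{lat:L}
The lattice $L$ is admissible. Its Scott open sets are the metrically open upper sets, and the basic sets form a base of $\sigma(L)$. Every point of $\Sigma L$ has a neighbourhood base of boxes, and binary meet is jointly continuous on $\Sigma L$.
\end{proposition}
\begin{proof}
Let $\tau$ be the topology of metrically open upper sets. For $x\in L$, the boxes with $r>t(x)$ and $\mathbf B=(x_1,\ldots,x_m)$ form a filtered family of metrically compact sets with intersection $\up x$. Every $\tau$-open set containing $x$ therefore contains one of them. Hence the basic sets form a countable base of $\tau$, the topology $\tau$ is locally compact, and its specialization order is $\leq$. The same argument in $L^2$ shows that metrically open upper subsets of $L^2$ are open in $\tau\times\tau$. So binary meet is jointly $\tau$-continuous. Basic sets are Scott open, and Lemma~\ref{pre:admissible} applies.
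\end{proof}

\subsection{The function space}
Core-compactness of $[L\to L]$ is obtained by taking limits of epigraphs, as in the theory of $\Gamma$-convergence.

\begin{proposition}\label{lat:M}
The complete lattice $[L\to L]$ is admissible. Its Scott topology is generated by the sets
\[
 [C,U]=\{f:f(C)\subseteq U\},\qquad C\text{ metrically compact},\ U\in\sigma(L).
\]
\end{proposition}
\begin{proof}
Let $\tau$ be the generated topology. Metrically compact sets are Scott compact, so $\tau$ consists of Scott open sets. Its specialization order is the pointwise order, and binary meets in $[L\to L]$ are pointwise.

Suppose that $f\wedge g\in[C,U]$. For $x\in C$, choose basic sets $V_x\ni f(x)$ and $W_x\ni g(x)$ with $V_x\wedge W_x\subseteq U$. Then choose a box neighbourhood $C_x$ of $x$ with $f\in[C_x,V_x]$ and $g\in[C_x,W_x]$. Finitely many $C_x$ cover $C$. The corresponding finite intersections are neighbourhoods of $f$ and $g$ whose meets lie in $[C,U]$. Thus binary meet is jointly continuous. Taking $g$ to be the constant map $\top$ shows that boxes and basic sets suffice to generate $\tau$, so $\tau$ is second countable.

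By Lemma~\ref{pre:admissible}, it remains to prove core-compactness. Let $f\in\mathcal U=\bigcap_{i\leq k}[C_i,U_i]$. Since $f(C_i)$ is Scott compact, it has a Scott open neighbourhood $U_i'$ whose metric closure lies in $U_i$. Choose a compact metric neighbourhood $C_i'$ of $C_i$ inside $f^{-1}(U_i')$, and put $\mathcal V=\bigcap_{i\leq k}[C_i',U_i']$. Then $f\in\mathcal V$. By second countability, $\mathcal V\ll\mathcal U$ will follow if every sequence $(f_j)$ in $\mathcal V$ has a $\tau$-cluster point in $\mathcal U$.

Fix a metric on $L^2$ and a free ultrafilter on the indices $j$; limits below are metric limits along this ultrafilter. Put
\[
 E_j=\{(x,y)\in L^2:f_j(x)\leq y\},\qquad
 E=\{e\in L^2:\lim_j\operatorname{dist}(e,E_j)=0\}.
\]
The set $E$ is metrically closed and consists of the limits of sequences $e_j\in E_j$. Each $E_j$ contains $L\times\{\top\}$ and is closed under binary meets, so the same is true of $E$. By compactness, the set $\{y:(x,y)\in E\}$ has a least element $g(x)$ for every $x$. If $x'\leq x$, then $(x',g(x))=(x,g(x))\wedge(x',\top)\in E$, so $g$ is monotone. For directed $D$, closedness gives $(\sup D,\sup g(D))\in E$. Hence $g$ is Scott continuous.

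Let $x\in C_i$, and write $(x,g(x))=\lim_j(x^j,y^j)$ with $(x^j,y^j)\in E_j$. For almost all $j$ we have $x^j\in C_i'$, and hence $y^j\in U_i'$. Therefore $g(x)\in U_i$, and $g\in\mathcal U$.

Finally, let $g\in[C,U]$. Suppose that for almost all $j$ there is $x^j\in C$ with $f_j(x^j)\notin U$. The limit $(x,y)$ of the pairs $(x^j,f_j(x^j))$ belongs to $E$, so $x\in C$ and $g(x)\leq y\notin U$. This is impossible. Thus $(f_j)$ converges to $g$ in $\tau$ along the ultrafilter.
\end{proof}

\subsection{Block estimates for continuous maps}
Locally, the $n$th block of $f(x)$ can be bounded in terms of the $n$th block of $x$ alone. For $f\in[L\to L]$, a basic set $V$ and $B\subseteq I_n$, put
\[
 \Delta^{f,V}_n(B)=\bigcup\{f(u)_n:u\in V,\ u_n\subseteq B\}.
\]

\begin{lemma}\label{lat:blocks}
Let $f\in[L\to L]$ and $x\in L$.
\begin{enumerate}[\rm (1)]
\item If $t(f(x))<1$, there is a basic set $V\ni x$ such that, for all large $n$,
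$|\Delta^{f,V}_n(B)|\leq2^{|B|}K_n^2$ for every $B\subseteq I_n$.
\item If $t(f(x))<t(x)$, there is a basic set $V\ni x$ such that
$|\Delta^{f,V}_n(I_n)|\leq K_n^2$ for all large $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $e$ with $t(f(x))<e<1$, and with $e<t(x)$ in case (2). There is a basic set $V'=V(r',\mathbf B)\ni x$ such that $t(f(u))<e$ for all $u\in V'$. Choose a rational $r$ with $t(x)<r<r'$, and put $V=V(r,\mathbf B)$. Let $n$ satisfy $r+1/n<r'$, and in case (2) also $e+1/n\leq r$.

Let $X\subseteq V$ be a set whose members agree in blocks $1,\ldots,n$ in case (1), and in blocks $1,\ldots,n-1$ in case (2). We claim that
\begin{equation}\label{lat:class}
 \Bigl|\bigcup_{u\in X}f(u)_n\Bigr|\leq s_n(e).
\end{equation}
If this fails, it fails for a nonempty subset of $X$ with at most $s_n(e)+1$ elements. So assume that $X$ is nonempty and has at most that size, and put $v=\inf X$. In a block $j$ where the members of $X$ agree, $\ell_j(v_j)<r$. For $j>n$ we have $|X|\leq K_n+1\leq q_j\leq s_j(r)$, so \eqref{lat:union} gives $\ell_j(v_j)\leq r+1/j$. In case (2) this also holds for $j=n$, because $|X|\leq s_n(e)^2\leq s_n(r)$. Hence $t(v)\leq r+1/n$ and $v\in V'$. It follows that $|f(v)_n|\leq s_n(e)$. By monotonicity, $f(v)_n$ contains $f(u)_n$ for every $u\in X$. This proves \eqref{lat:class}.

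There are at most $q_n\leq K_n$ possibilities for the first $n-1$ blocks, and $2^{|B|}$ possibilities for an $n$th block contained in $B$. Since $s_n(e)\leq K_n$, both estimates follow.
\end{proof}

\section{Ordinal bounds for pointer chasing}\label{sec:pointer}
\subsection{Words and paths}
An \emph{oracle} is a sequence $\pi=(\pi_n)_{n\geq1}$ of maps $\pi_n:\{0,\ldots,n\}\times I_n\to I_n$. For $S\subseteq\N$ and $B\subseteq I_n$, write
\[
 \pi_n[S,B]=\{\pi_n(i,z):i\in S,\ i\leq n,\ z\in B\}.
\]
Throughout this section we are given, for each ordinal $\beta<\cc$, a countable set $\mathscr D_\beta$ of sequences $\Delta=(\Delta_n)$ of maps $\Delta_n:2^{I_n}\to2^{I_n}$. We shall choose an oracle $\pi^\beta$ for each $\beta<\cc$.

A \emph{letter} of \emph{index} $\beta$ is a triple $(\beta,\Delta,S)$, where $\Delta\in\mathscr D_\beta$ and $S\subseteq\N$ omits at most one number. It acts on subsets of $I_n$ by
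\[
 B\longmapsto B\cup\Delta_n(B)\cup\pi^\beta_n[S,B].
\]
A \emph{word} $h$ is a finite sequence of letters, and $h_n(B)$ is obtained by applying them to $B$ from left to right. If their indices are $\beta_1,\ldots,\beta_r$, the \emph{weight} of $h$ is the ordinal sum
\[
 \wt(h)=\omega^{\beta_1}+\cdots+\omega^{\beta_r}.
\]
The empty word $\varepsilon$ acts as the identity and has weight $0$.

A \emph{path} is a nonempty sequence $p=((\gamma_1,i_1),\ldots,(\gamma_m,i_m))$ with $\cc>\gamma_1\geq\cdots\geq\gamma_m$ and $i_j\in\N$. Its weight is $\wt(p)=\omega^{\gamma_1}+\cdots+\omega^{\gamma_m}$. For $n\geq\max_ji_j$, let $p_n:I_n\to I_n$ be obtained by applying $\pi^{\gamma_1}_n(i_1,\cdot),\ldots,\pi^{\gamma_m}_n(i_m,\cdot)$ in this order.

The pair $(h,p)$ is \emph{deficient} if $\wt(h)<\wt(p)$, or if $\wt(h)=\wt(p)$ and the set $S$ of the last letter of $h$ omits $i_m$. We want $h$ to be unable to follow $p$ in this situation, even when it is given an auxiliary set $A\subseteq I_n$. Define the set of successful starting points by
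\[
 \Suc_n(h,p,A)=\bigl\{z\in I_n:\ |h_n(A\cup\{z\})|\leq b_n,\ \ p_n(z)\in h_n(A\cup\{z\})\bigr\}.
\]
An integer $n\geq\max_ji_j$ is \emph{good} for $(h,p)$ if the following hold, where $m$ is the length of $p$:
\begin{enumerate}
\item[(G1)] $0\notin\Suc_n(h,p,\emptyset)$;
\item[(G2)] $|\Suc_n(h,p,A)|\leq6^mN_n^{2/3}$ for every $A\subseteq I_n$.
\end{enumerate}
Section~\ref{sec:example} uses only (G1). Condition (G2) carries the induction.

\subsection{One random oracle}
In a deficient pair we have $\wt(h)<\omega^{\gamma_1+1}$, so $\gamma_1$ is the largest index occurring in $h$ or $p$.

\begin{lemma}\label{ptr:random}
Let $(h,p)$ be deficient with largest index $\gamma$, and fix $\pi^\beta$ for all $\beta<\gamma$. There are at most two deficient pairs with all indices below $\gamma$, and numbers $\eta_n\to0$, with the following property. If $n$ is large and good for these pairs, then a uniformly random $\pi^\gamma_n$ makes $n$ good for $(h,p)$ with probability at least $1-\eta_n$.
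\end{lemma}
\begin{proof}
Let $\gamma$ occur $a\geq1$ times in $p$ and $e\geq0$ times in $h$. Let $p'$ and $h'$ be the possibly empty parts of $p$ and $h$ after the last occurrence of $\gamma$, with $h'=h$ if $e=0$. Then
\[
 \wt(p)=\omega^\gamma\cdot a+\wt(p'),\qquad \wt(h)=\omega^\gamma\cdot e+\wt(h'),
\]
where both remainders are below $\omega^\gamma$. Hence $e\leq a$. If $e=a$ and $p'$ is nonempty, then $(h',p')$ is deficient. If $e=a$ and $p'$ is empty, then $h'$ is empty and the last letter of $h$ omits $i_a$. The auxiliary pairs are $(\varepsilon,p')$ when $p'$ is nonempty, and $(h',p')$ when in addition $e=a$.

Let $n\geq\max\{m,i_1,\ldots,i_m\}$ be good for the auxiliary pairs. Write $N=N_n$, $b=b_n$ and $\pi=\pi^\gamma_n$, and note that $a\leq b$. The \emph{row} of $z\in I_n$ is the tuple $(\pi(i,z))_{i\leq n}$.

Fix $A\subseteq I_n$ and $z\in I_n$. Put $z_0=z$ and $z_j=\pi(i_j,z_{j-1})$ for $1\leq j\leq a$. For $1\leq j\leq e$, let $B_j$ be the set to which the $j$th letter of index $\gamma$ is applied in computing $h_n(A\cup\{z\})$. Put $B_0=\emptyset$, and $B_j=B_e$ for $j>e$. These sets increase, they are contained in $h_n(A\cup\{z\})$, and $B_j$ is determined by the rows of the points of $B_{j-1}$. We can therefore test whether $z\in\Suc_n(h,p,A)$ by reading at most $b+a$ rows, stopping as soon as some $B_j$ has more than $b$ elements.

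\emph{One starting point.} Suppose that the rows of the points of a set $Y\not\ni z$ are fixed, and that the other rows are independent and uniform. We show that
\begin{equation}\label{ptr:single}
 \Pr\bigl[z\in\Suc_n(h,p,A)\bigr]\leq\frac{a(|Y|+b+a)}N+2\cdot6^{m-1}N^{-1/3}.
\end{equation}
Put $Y_j=Y\cup B_j\cup\{z_0,\ldots,z_{j-1}\}$. Let $F_j$ be the event that $|B_l|\leq b$ and $z_l\notin Y_l$ for all $l\leq j$. The event $F_0$ always holds. Expose the rows of $Y_0,Y_1,\ldots$ in turn. The rows of $Y_j$ determine $z_j$, $B_{j+1}$ and $Y_{j+1}$, and whether $F_j$ holds. On $F_j$ the row of $z_j$ is still unexposed, so $z_{j+1}$ is uniform. Hence
\[
 \Pr\bigl[F_j,\ |B_{j+1}|\leq b,\ z_{j+1}\in Y_{j+1}\bigr]\leq(|Y|+b+a)/N\qquad(j<a).
\]
Success requires $|B_j|\leq b$ for all $j$. The first term of \eqref{ptr:single} thus bounds the probability of success outside $F_{a-1}$.

On $F_{a-1}$, expose all remaining entries of $\pi$ except $z_a=\pi(i_a,z_{a-1})$, which stays uniform. The first $a-1$ letters of index $\gamma$ do not read this entry, because $z_{a-1}\notin B_{a-1}$. The exposed entries determine whether an $a$th such letter exists and reads it. We count the successful values of $z_a$ in the two cases.

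Suppose that the entry is not read. Then $H=h_n(A\cup\{z\})$ is already determined, and we may assume $|H|\leq b$. If $p'$ is empty, success means $z_a\in H$, which allows at most $b\leq N^{2/3}$ values. Otherwise write $H=H_1\cup H_2$ with $|H_1|,|H_2|<b$. Every successful value lies in $\Suc_n(\varepsilon,p',H_1)\cup\Suc_n(\varepsilon,p',H_2)$, so there are at most $2\cdot6^{m-1}N^{2/3}$ of them.

Suppose that the entry is read. Then $e=a$ and $p'$ is nonempty. The last letter of index $\gamma$ produces a set $A'\cup\{z_a\}$, where $A'$ is already determined. Success means $z_a\in\Suc_n(h',p',A')$, which allows at most $6^{m-1}N^{2/3}$ values. This proves \eqref{ptr:single}.

Taking $Y=A=\emptyset$ and $z=0$ shows that (G1) fails with probability at most $2b^2/N+2\cdot6^{m-1}N^{-1/3}$. This tends to $0$ by \eqref{lat:N}.

\emph{Many starting points.} Fix $A$ and put $\lambda=\sqrt N$. Draw $\lambda$ independent uniform points of $I_n$ and test them in turn. Before each test, the set $Y$ of points whose rows have been read satisfies $|Y|+b+a\leq\lambda(b+a)$. The new point lies in $Y$ with probability $|Y|/N$. By \eqref{ptr:single} and \eqref{lat:N}, its conditional probability of success is at most
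\[
 \frac{(a+1)(b+a)\lambda}N+2\cdot6^{m-1}N^{-1/3}\leq\theta,
 \qquad\text{where }\theta=3\cdot6^{m-1}N^{-1/3}.
\]
The probability that all tests succeed is the expectation of $(|\Suc_n(h,p,A)|/N)^\lambda$, and it is at most $\theta^\lambda$. Markov's inequality gives
\[
 \Pr\bigl[\,|\Suc_n(h,p,A)|>2\theta N\,\bigr]\leq2^{-\lambda},
\]
and $2\theta N=6^mN^{2/3}$. If $|A|>b$, no point is successful. There are at most $(N+1)^b$ other sets $A$. By \eqref{lat:N}, condition (G2) fails with probability at most $1/n$.
\end{proof}

\subsection{The transfinite choice}
\begin{proposition}\label{ptr:oracles}
Assume \eqref{hyp}. The oracles $\pi^\beta$, $\beta<\cc$, can be chosen so that every finite set of deficient pairs has infinitely many common good integers.
\end{proposition}
\begin{proof}
Let $\Omega_n$ be the finite set of possible maps $\pi_n$. Give $\Omega=\prod_n\Omega_n$ the product topology and the product of the uniform measures. Mixed-radix expansion is a continuous measure-preserving surjection $\Omega\to[0,1]$ that is injective outside a countable set. It sends closed null sets to closed null sets. By \eqref{hyp}, fewer than $\cc$ closed null sets cannot cover $\Omega$.

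Suppose that $\pi^\beta$ has been chosen for all $\beta<\gamma$, and that the conclusion holds for pairs with indices below $\gamma$. Let $\mathcal A$ be a finite set of deficient pairs with indices at most $\gamma$. Replace each member with largest index $\gamma$ by its auxiliary pairs from Lemma~\ref{ptr:random}. The resulting finite set has an infinite set $G$ of common good integers. For $n\in G$, let $\Gamma_n\subseteq\Omega_n$ consist of the choices of $\pi^\gamma_n$ that make $n$ good for all members of $\mathcal A$. By the lemma, $|\Gamma_n|\geq|\Omega_n|/2$ for all large $n\in G$. Hence each set
\[
 \{\pi\in\Omega:\pi_n\notin\Gamma_n\text{ for all }n\in G\text{ with }n\geq k\}\qquad(k\in\N)
\]
is closed and null. As $\mathcal A$ and $k$ vary, we obtain at most $|\gamma|+\aleph_0<\cc$ such sets. Choose $\pi^\gamma$ outside all of them. The induction hypothesis persists at limit stages, since a finite set of pairs involves only finitely many indices.
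\end{proof}

\section{A non-sober dcpo with a core-compact function space}\label{sec:example}
\begin{theorem}\label{ex:main}
Assume \eqref{hyp}. There is a dcpo $\PP$ with a least element such that $\PP$ and $[\PP\to\PP]$ are second countable, core-compact and meet-continuous, but $\Sigma\PP$ is not sober. Moreover,
\[
 \sigma(\PP)\cong\sigma(L),\qquad \sigma([\PP\to\PP])\cong\sigma([L\to L]).
\]
\end{theorem}
Under \eqref{hyp}, this answers the second part of Jia's Question~4.5.8 negatively.

\subsection{Construction}
A \emph{code} consists of an integer $m\geq1$ and an increasing sequence $(f_k)_{k\geq1}$ in $[L\to L]$. Since $[L\to L]$ is a second countable $T_0$ space and contains the constant maps, there are exactly $\cc$ codes. Enumerate them as $(m_\beta,(f^\beta_k)_k)$ for $\beta<\cc$, and put $f^\beta=\sup_kf^\beta_k$. Let $\mathscr D_\beta$ consist of the sequences of maps
\[
 B\mapsto\Delta_n^{f,V}(B)\qquad\text{and}\qquad B\mapsto\Delta_n^{f,V}(I_n),
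\]
where $f$ is one of the $f^\beta_k$ and $V$ is a basic set. Fix oracles $\pi^\beta$ as in Proposition~\ref{ptr:oracles}.

Put $\Theta_0=\N\times L$. Let $\Theta_1,\Theta_2,\ldots$ enumerate the sets $\{0,\ldots,l\}\times L$ with $l\in\N$ and the sets $\N\times(L\setminus V)$ with $V$ basic. Write $S(k,x)=\{i:(k,x)\in\Theta_i\}$. Then $0\in S(k,x)$, and
\begin{equation}\label{ex:tests}
 S(k',x')\subseteq S(k,x)\quad\Longleftrightarrow\quad k\leq k'\text{ and }x\leq x'.
\end{equation}

For $\beta<\cc$ and $k\geq1$, put
\[
 O^\beta_k=\up\{y\in L:t(y)>t(f^\beta_k(y))+1/k\},\qquad
 x^*_n=\begin{cases}\{0\},&x\in O^\beta_k,\\ \{0\}\cup x_n,&x\notin O^\beta_k.\end{cases}
\]
The dependence of $x^*_n$ on $\beta$ and $k$ is suppressed. Define $g^\beta_k(x)$ by
\begin{equation}\label{ex:g}
\begin{aligned}
 t(g^\beta_k(x))&=\min\{1,\ t(f^\beta_k(x))+2/k\},\\
 g^\beta_k(x)_n&=\begin{cases}
 f^\beta_k(x)_n,&n<k,\\
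 f^\beta_k(x)_n\cup x^*_n\cup\pi^\beta_n[S(k,x),x^*_n],&n\geq k.
 \end{cases}
\end{aligned}
\end{equation}

\begin{lemma}\label{ex:maps}
Each $g^\beta_k$ belongs to $[L\to L]$ and satisfies $g^\beta_k\leq f^\beta_k$. The sequence $(g^\beta_k)_k$ is increasing with supremum $f^\beta$.
\end{lemma}
\begin{proof}
Write $f$, $g$ and $O$ for $f^\beta_k$, $g^\beta_k$ and $O^\beta_k$. To see that $g(x)\in L$, put $r=t(f(x))+1/k$; we may assume $r+1/k<1$. If $x\notin O$, then $t(x)\leq r$. In either case $|x^*_n|\leq2s_n(r)$. For $n\geq k$ this gives
\[
 |g(x)_n|\leq(2n+5)s_n(r)\leq s_n(r)^2\leq s_n(r+1/k).
\]
The earlier blocks are those of $f(x)$. Thus $g(x)\in L$ and $g(x)\leq f(x)$.

The upper set $O$ is Scott open. Indeed, let $t(y)>t(f(y))+1/k$ and $y\leq\sup D$ with $D$ directed. Then $y=\sup_{d\in D}(y\wedge d)$. So some $d\in D$ satisfies $t(f(y\wedge d))+1/k<t(y)\leq t(y\wedge d)$, and this $d$ lies in $O$. Consequently, for $z\in I_n$, the set $\{x:z\in g(x)_n\}$ is built from Scott closed sets by finite unions and intersections. Since $t\circ g$ sends directed suprema to infima, $g$ is Scott continuous.

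As $k$ grows, $f^\beta_k$ and $O^\beta_k$ increase, while $S(k,x)$ decreases. Hence $g^\beta_k$ increases. Its first coordinate differs from that of $f^\beta_k$ by at most $2/k$, and its $n$th block equals that of $f^\beta_k$ once $k>n$. The two sequences therefore have the same supremum.
\end{proof}

Let $\PP$ be the least subset of $L$ that contains all $x$ with $t(x)=1$ and is closed under the rule
\begin{equation}\label{ex:rule}
 \bigl(x\in O^\beta_k\text{ or }x\in\PP\bigr)\ \text{ and }\ \bigl(k\leq m_\beta\text{ or }f^\beta(x)\in\PP\bigr)
 \quad\Longrightarrow\quad g^\beta_k(x)\in\PP.
\end{equation}
Give $\PP$ the order of $L$. Then $\bot\in\PP$. Also $\top\notin\PP$, since every element of $\PP$ has a positive first coordinate.

\subsection{Ordinal ranks and directed completeness}
Put $\PP_0=\{w\in\PP:t(w)<1\}$. A \emph{history} of $w\in\PP_0$ is a nonempty finite sequence of triples $(\beta_l,k_l,x^{l-1})$, $1\leq l\leq r$, each satisfying the premise of \eqref{ex:rule}, such that, with $x^r=w$,
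\[
 x^l=g^{\beta_l}_{k_l}(x^{l-1})\in\PP_0\quad(1\leq l\leq r),\qquad
 x^0\in O^{\beta_1}_{k_1},\qquad x^{l-1}\notin O^{\beta_l}_{k_l}\quad(2\leq l\leq r).
\]
Its \emph{weight} is $\omega^{\beta_1}+\cdots+\omega^{\beta_r}$.

Every $w\in\PP_0$ has a history, by induction on the generation of $\PP$. Indeed, let $w=g^\beta_k(x)$ arise from \eqref{ex:rule}. If $x\in O^\beta_k$, the single triple $(\beta,k,x)$ is a history. Otherwise $x\in\PP$ and $t(x)\leq t(f^\beta_k(x))+1/k<1$, and we append this triple to a history of $x$.

\begin{lemma}\label{ex:compare}
Let $w,w'\in\PP_0$ have histories with weights $\alpha,\alpha'$ and last triples $(\beta,k,x)$, $(\beta',k',x')$. Suppose that $w\leq w'$. Then $\alpha\geq\alpha'$. If $\alpha=\alpha'$, then
\[
 \beta=\beta',\qquad k\leq k',\qquad x\leq x',\qquad f^\beta_k(x)\nleq w'.
\]
\end{lemma}
\begin{proof}
Assume $\alpha\leq\alpha'$, and fix any $i\in S(k',x')$. We turn the history of $w'$ into a path and the history of $w$ into a word.

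In the history of $w'$, retain the indices that are at least as large as all later ones. They form a sequence $\gamma_1\geq\cdots\geq\gamma_m=\beta'$, and $\omega^{\gamma_1}+\cdots+\omega^{\gamma_m}$ is the Cantor normal form of $\alpha'$. Let
\[
 p=((\gamma_1,0),\ldots,(\gamma_{m-1},0),(\gamma_m,i)).
\]
Let $n$ be large. By \eqref{ex:g}, the first step of this history starts from the set $\{0\}$, and each later step starts from a set containing the previous $n$th block. Every step keeps the points of its starting set and adds their images under its own oracle with label $0$. The last step also adds their images with label $i$. Hence
\begin{equation}\label{ex:lower}
 p_n(0)\in w'_n\subseteq w_n\qquad\text{for all large }n.
\end{equation}

Let $(\beta_l,k_l,x^{l-1})_{l\leq r}$ be the history of $w$, and abbreviate $f^{\beta_l}_{k_l}$ to $f_{(l)}$. The point $x^0$ lies above some $y$ with $t(f_{(1)}(y))<t(y)$. Apply Lemma~\ref{lat:blocks}(2) at $y$. The resulting basic set $V_1$ also contains $x^0$. Let $\Delta^1_n$ be the constant map with value $\Delta^{f_{(1)},V_1}_n(I_n)$. For $l\geq2$ we have $t(f_{(l)}(x^{l-1}))<1$. Take $V_l\ni x^{l-1}$ from Lemma~\ref{lat:blocks}(1), and put $\Delta^l_n=\Delta^{f_{(l)},V_l}_n$. Let $h$ be the word with letters $(\beta_l,\Delta^l,S_l)$, where $S_l=\N$ for $l<r$ and
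\[
 S_r=\begin{cases}\N,&\alpha<\alpha',\\ \N\setminus\{i\},&\alpha=\alpha'.\end{cases}
\]
The pair $(h,p)$ is deficient.

For large $n$, each letter of $h$ sends a set of size $j$ to a set of size at most $\varphi_n(j)$. Hence $|h_n(\{0\})|\leq b_n$ for all large $n$. By induction on $l<r$, the set obtained from $\{0\}$ after $l$ letters contains $0$ and, if $l\geq1$, the block $x^l_n$. Applying the last letter gives
\begin{equation}\label{ex:upper}
 f^\beta_k(x)_n\cup x^*_n\cup\pi^\beta_n[S_r,x^*_n]\subseteq h_n(\{0\}).
\end{equation}

Choose a large $n\geq k$ that is good for $(h,p)$. By (G1), the point $p_n(0)$ does not belong to the left side of \eqref{ex:upper}. Comparing with \eqref{ex:lower} and \eqref{ex:g}, we obtain $f^\beta_k(x)\nleq w'$ and $S(k,x)\nsubseteq S_r$. The latter forces $\alpha=\alpha'$ and $i\in S(k,x)$. Since $i\in S(k',x')$ was arbitrary, \eqref{ex:tests} gives $k\leq k'$ and $x\leq x'$. Finally, $\beta$ and $\beta'$ both equal the last exponent in the Cantor normal form of $\alpha$.
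\end{proof}

Taking $w=w'$ shows that all histories of $w$ have the same weight. We call it the \emph{rank} $\rho(w)$. The lemma shows that $\rho$ is order reversing on $\PP_0$.

\begin{proposition}\label{ex:dcpo}
The set $\PP$ is closed under directed suprema in $L$.
\end{proposition}
\begin{proof}
Since $L$ is second countable, every directed subset contains an increasing sequence with the same supremum. Let $(w^j)_{j\geq1}$ be an increasing sequence in $\PP$, with supremum $w$. If $t(w)=1$, then $w\in\PP$. Otherwise we may assume that every $w^j$ lies in $\PP_0$. We prove $w\in\PP$ by induction on $\alpha=\rho(w^1)$.

If some $w^j$ has rank below $\alpha$, apply the induction hypothesis to a tail. So assume that all ranks equal $\alpha$, and choose a history of each $w^j$. By Lemma~\ref{ex:compare}, the last triples have the form $(\beta,k_j,u^j)$, where $\beta$ is fixed and $(k_j)$ and $(u^j)$ are increasing. Put $u=\sup_ju^j$.

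We first observe that
\begin{equation}\label{ex:target}
 k_j>m_\beta\text{ for some }j\quad\Longrightarrow\quad f^\beta(u)\in\PP.
\end{equation}
Indeed, the premise of \eqref{ex:rule} then gives $f^\beta(u^j)\in\PP$ for all large $j$. Since $w^j\leq f^\beta_{k_j}(u^j)\leq f^\beta(u^j)$, these elements lie in $\PP_0$, and the last assertion of Lemma~\ref{ex:compare} shows that their ranks are below $\alpha$. They increase to $f^\beta(u)$, so the induction hypothesis applies.

If $(k_j)$ is unbounded, then Lemma~\ref{ex:maps} gives $w=f^\beta(u)$, and $w\in\PP$ by \eqref{ex:target}.

Otherwise we may assume that $k_j=k$ for all $j$, so that $w=g^\beta_k(u)$. The second condition in \eqref{ex:rule} holds for $u$ by \eqref{ex:target}. For the first, suppose that $u\notin O^\beta_k$. Then no $u^j$ lies in $O^\beta_k$. Deleting the last triple from the history of $w^j$ therefore leaves a history of $u^j$. Thus $u^j\in\PP_0$ and $\rho(u^j)+\omega^\beta=\alpha$, so $\rho(u^j)<\alpha$. The induction hypothesis gives $u\in\PP$. Hence the premise of \eqref{ex:rule} holds, and $w\in\PP$.
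\end{proof}

\subsection{The function space and non-sobriety}
Put $\FF=\{f\in[L\to L]:f(\PP)\subseteq\PP\}$. By \eqref{ex:rule},
\begin{equation}\label{ex:inF}
 k\leq m_\beta\ \text{ or }\ f^\beta\in\FF\quad\Longrightarrow\quad g^\beta_k\in\FF.
\end{equation}

\begin{lemma}\label{ex:approx}
The sets $\FF$ and $\PP$ are approximating sub-dcpos of $[L\to L]$ and $L$, respectively.
\end{lemma}
\begin{proof}
Both are closed under directed suprema by Proposition~\ref{ex:dcpo}. Every increasing sequence in $[L\to L]$ occurs in a code, so (A2) for $\FF$ follows from \eqref{ex:inF} and Lemma~\ref{ex:maps}.

For (A1), fix $f\in[L\to L]$. For $m\geq1$, let $\beta$ be the index of the code $(m,(f,f,\ldots))$ and put $g_m=g^\beta_m$. Then $g_m\in\FF$ and $g_m\leq f$. By Proposition~\ref{lat:M}, it suffices to show that $f\in[C,U]$ implies $g_m\in[C,U]$ for all large $m$. The Scott compact set $f(C)$ is covered by finitely many basic sets $V(r,\mathbf B)$, each satisfying $V(r',\mathbf B)\subseteq U$ for some $r'>r$. Take $m$ larger than the length of each $\mathbf B$, and with $2/m$ smaller than each $r'-r$. Then \eqref{ex:g} gives $g_m(C)\subseteq U$.

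The constant map with value $x$ belongs to $\FF$ whenever $x\in\PP$. Evaluation at $\bot$ is Scott continuous and maps $\FF$ into $\PP$. Conditions (A1) and (A2) for $\PP$ follow by applying those for $\FF$ to constant maps and evaluating at $\bot$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ex:main}]
By Propositions~\ref{lat:L} and~\ref{lat:M} and Lemmas~\ref{pre:approx} and~\ref{ex:approx}, the dcpos $\PP$ and $\FF$ are second countable, core-compact and meet-continuous. Taking traces gives $\sigma(L)\cong\sigma(\PP)$ and $\sigma([L\to L])\cong\sigma(\FF)$.

We show that the monotone restriction map $\FF\to[\PP\to\PP]$ is an order isomorphism. Suppose that $f,g\in\FF$ and $f\leq g$ on $\PP$. For each $U\in\sigma(L)$ we have $f^{-1}(U)\cap\PP\subseteq g^{-1}(U)\cap\PP$, and hence $f^{-1}(U)\subseteq g^{-1}(U)$. Thus $f\leq g$. Next let $\psi\in[\PP\to\PP]$. The map $U\mapsto\psi^{-1}(U\cap\PP)$ is a frame homomorphism $\sigma(L)\to\sigma(\PP)\cong\sigma(L)$. Since $L$ is sober by Lemma~\ref{pre:facts}(3), it is the inverse-image map of some $f\in[L\to L]$. Then $f^{-1}(U)\cap\PP=\psi^{-1}(U\cap\PP)$ for all $U\in\sigma(L)$. So $f$ extends $\psi$ and belongs to $\FF$.

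Finally, every nonempty Scott open subset of $L$ contains $\top$. By the isomorphism $\sigma(L)\cong\sigma(\PP)$, any two nonempty Scott open subsets of $\PP$ meet, so $\PP$ is irreducible. A greatest element of $\PP$ would belong to every nonempty Scott open subset of $L$, and would therefore be $\top$. Since $\top\notin\PP$, the space $\Sigma\PP$ is not sober.
\end{proof}

\section{Decreasing sequences and Scott sobriety}\label{sec:positive}
This section does not use \eqref{hyp}. Say that a dcpo has \emph{sequential infima} if every decreasing sequence with a lower bound has an infimum.

Every $L$-dcpo has this property, since the infimum can be formed in the principal ideal of the first term. So does every coherent dcpo, as observed in~\cite{HZ}. Indeed, if $a$ and $b$ are lower bounds of a decreasing sequence $(c_j)$, then the compact set $\up a\cap\up b$ meets every $\dn c_j$, and hence meets their intersection. The lower bounds thus form a directed set, whose supremum is the required infimum.

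\subsection{A sufficient condition}
The next proof is He and Zhang's argument for locally compact coherent dcpos~\cite[Theorem~3.2]{HZ}, with Lemma~\ref{pre:facts}(1) in place of compact neighbourhoods.

\begin{proposition}\label{pos:sufficient}
A core-compact meet-continuous dcpo $P$ with sequential infima is sober.
\end{proposition}
\begin{proof}
Let $A$ be an irreducible closed set, and let $U_1,U_2,\ldots$ be open sets meeting $A$. We first show that $A$ meets $\bigcap_jU_j$. Choose open sets $V_j\ll U_j$ meeting $A$. We construct chains $y^m_1\leq\cdots\leq y^m_m$ with $y^m_j\in A\cap V_j$ and $y^{m+1}_j\leq y^m_j$, starting from any $y^1_1\in A\cap V_1$. Given the $m$th chain, put
\[
 W_0=P,\qquad W_j=\up(W_{j-1}\cap V_j\cap\dn y^m_j)\quad(1\leq j\leq m).
\]
Each $W_j$ contains $y^m_j$ and is open by Lemma~\ref{pre:facts}(2). Irreducibility gives a point $y^{m+1}_{m+1}\in A\cap W_m\cap V_{m+1}$. For $j=m,\ldots,1$, choose $y^{m+1}_j\in W_{j-1}\cap V_j\cap\dn y^m_j$ below $y^{m+1}_{j+1}$. By Lemma~\ref{pre:facts}(1), the decreasing sequence $(y^m_j)_{m\geq j}$ has a lower bound in $U_j$, and hence an infimum $y_j\in A\cap U_j$. The sequence $(y_j)$ increases, and its supremum lies in $A\cap\bigcap_jU_j$.

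We next find such a point with a countable neighbourhood base. By irreducibility, there are open sets $V_j\subseteq U_j$ meeting $A$ with $V_{j+1}\ll V_j$. Lemma~\ref{pre:facts}(1) and Zorn's lemma give a minimal closed set $C\subseteq A$ meeting every $V_j$. By minimality, each open set meeting $C$ contains some $C\cap V_j$. In particular, $C$ is irreducible. The first paragraph gives $c\in C\cap\bigcap_jV_j$, and minimality gives $C=\dn c$. The open sets $\up(V_j\cap\dn c)$ then form a neighbourhood base at $c$.

Let $D$ be the set of points of $A$ with a countable neighbourhood base. We have shown that $D$ meets $\bigcap_jU_j$ whenever every $U_j$ is open and meets $A$. Taking a constant sequence shows that $D$ is dense in $A$. Interleaving neighbourhood bases of two points of $D$ shows that $D$ is directed. Therefore $A=\dn\sup D$.
\end{proof}

\subsection{The characterization}
The converse uses maps that shift a chain downwards, as in Jung's proof of bicompleteness~\cite{Jung}.

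\begin{lemma}\label{pos:irreducible}
Suppose that $[P\to P]$ is core-compact. If the set $A$ of lower bounds of a decreasing sequence $(c_j)_{j\in\N}$ in $P$ is nonempty, then $A$ is an irreducible Scott closed set.
\end{lemma}
\begin{proof}
The set $A=\bigcap_j\dn c_j$ is Scott closed. It is a principal ideal if the sequence is eventually constant, so we may assume that the sequence is strictly decreasing. For $x\notin A$, let $\nu(x)$ be the least $j$ with $x\nleq c_{j+1}$. For increasing $\phi:\N\to\N$, define
\[
 r_\phi(x)=\begin{cases}x,&x\in A,\\ c_{\phi(\nu(x))},&x\notin A.\end{cases}
\]
This map is monotone. It is Scott continuous, because a directed set $D$ with $\sup D\notin A$ has a member $d\notin A$ with $\nu(d)=\nu(\sup D)$.

Let $U,U'$ be Scott open sets, with $a\in A\cap U$ and $a'\in A\cap U'$. The set $\mathcal U=\{f:f(a)\in U,\ f(a')\in U'\}$ is Scott open in $[P\to P]$. Choose an open set $\mathcal V\ll\mathcal U$ containing $r_{\mathrm{id}}$. Let $\Phi_n$ consist of the increasing maps $\phi\geq\mathrm{id}$ that fix $0,\ldots,n$.

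For some $n$, we have $r_\phi\in\mathcal V$ for all $\phi\in\Phi_n$. Otherwise choose $\phi_n\in\Phi_n$ with $r_{\phi_n}\notin\mathcal V$. The pointwise maxima $\psi_m=\max_{n\geq m}\phi_n$ exist and belong to $\Phi_m$. The maps $r_{\psi_m}\leq r_{\phi_m}$ lie outside $\mathcal V$ and increase to $r_{\mathrm{id}}$, which is impossible.

Fix such an $n$, and let $\chi_k\in\Phi_n$ add $k$ to every $j>n$. The maps $r_{\chi_k}$ form a decreasing sequence in $\mathcal V$. By Lemma~\ref{pre:facts}(1), they have a lower bound $f\in\mathcal U$. Then $f(c_{n+1})\leq c_{n+1+k}$ for all $k$, so $f(c_{n+1})\in A$. This point lies above $f(a)$ and $f(a')$, and hence in $U\cap U'$.
\end{proof}

\begin{theorem}\label{pos:main}
Let $P$ be a dcpo such that $[P\to P]$ is core-compact. Then $\Sigma P$ is sober if and only if $P$ has sequential infima.
\end{theorem}
\begin{proof}
Sufficiency follows from Lemma~\ref{pre:facts}(4) and Proposition~\ref{pos:sufficient}. Conversely, if $P$ is sober, then the set of lower bounds in Lemma~\ref{pos:irreducible} has a greatest element.
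\end{proof}

For $L$-dcpos, Proposition~\ref{pos:sufficient} and Theorem~\ref{pos:main} give back the two affirmative answers of Xu and Ji~\cite[Section~5.2]{XuJi}. They apply equally to coherent dcpos and to bicomplete dcpos.

\section{Consequences and open questions}\label{sec:questions}
\begin{corollary}\label{con:properties}
Assume \eqref{hyp}. The dcpo $\PP$ contains a decreasing sequence without an infimum. It is not an $L$-dcpo, and $\Sigma\PP$ is not coherent, not locally compact and not well-filtered.
\end{corollary}
\begin{proof}
By Theorems~\ref{ex:main} and~\ref{pos:main}, $\PP$ does not have sequential infima. So it is neither an $L$-dcpo nor coherent. The last two assertions hold because locally compact meet-continuous dcpos are sober~\cite{HeMC}, and so are core-compact well-filtered spaces~\cite{LWX}.
\end{proof}

Thus two structure theorems for function spaces do not extend to core-compact dcpos, at least under \eqref{hyp}. A core-compact meet-continuous function space does not force bicompleteness, as a continuous one does~\cite{Jung}. Nor does it force a pointed dcpo to be coherent or an $L$-dcpo, which is the alternative behind the dichotomy of~\cite{JJL}.

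The dcpos $L$ and $\PP$ have isomorphic lattices of Scott open sets, and so do their function spaces. Their other properties compare as follows.
\begin{center}
\begin{tabular}{@{}lcc@{}}
\toprule
Property & $L$ & $\PP$\\
\midrule
Second countable, core-compact and meet-continuous & Yes & Yes\\
The same three properties for the function space & Yes & Yes\\
Sequential infima & Yes & No\\
Locally compact & Yes & No\\
Sober & Yes & No\\
\bottomrule
\end{tabular}
\end{center}

Two questions remain. The first is whether ZFC alone yields a non-sober dcpo with a core-compact function space. Our proof chooses each oracle to satisfy fewer than $\cc$ earlier requirements, and we do not know how to arrange this without \eqref{hyp}. By Theorem~\ref{pos:main}, the question asks for a dcpo with a core-compact function space and without sequential infima.

The second concerns higher types. We have not determined whether the function space of $[\PP\to\PP]$ is core-compact. It remains open whether a cartesian closed full subcategory of core-compact dcpos can contain a non-sober object.

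\begin{thebibliography}{99}
\bibitem{BJ} T. Bartoszy\'nski, H. Judah, Set Theory: On the Structure of the Real Line, A K Peters, 1995.
\bibitem{Chen} Chen, preprint, 2026, Theorem~6.4; cited from the accounts in the introductions of~\cite{HeMC} and~\cite{HeLC}.
\bibitem{GHK} G. Gierz, K.H. Hofmann, K. Keimel, J.D. Lawson, M. Mislove, D.S. Scott, Continuous Lattices and Domains, Cambridge University Press, 2003.
\bibitem{HeMC} Z. He, The Scott sobriety on countable Fr\'echet-Urysohn dcpos and locally compact meet-continuous dcpos, arXiv:2611.25901, 2026.
\bibitem{HeLC} Z. He, A locally compact dcpo is not Scott sober, arXiv:2612.04077, 2026.
\bibitem{HZ} Z. He, Y. Zhang, The sobriety for locally compact dcpos, arXiv:2610.17759, 2026.
\bibitem{IK} R. Impagliazzo, V. Kabanets, Constructive proofs of concentration bounds, in: APPROX--RANDOM 2010, Lecture Notes in Computer Science 6302, Springer, 2010, pp.~617--631.
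\bibitem{Jia} X. Jia, Meet-Continuity and Locally Compact Sober Dcpos, PhD thesis, University of Birmingham, 2018.
\bibitem{JJL} X. Jia, A. Jung, Q. Li, A dichotomy result for locally compact sober dcpos, Houston J. Math. 45 (2019).
\bibitem{Jung} A. Jung, Cartesian Closed Categories of Domains, CWI Tract 66, Amsterdam, 1989.
\bibitem{Lawson} J.D. Lawson, Lattices with no interval homomorphisms, Pacific J. Math. 32 (1970) 459--465.
\bibitem{LWX} J. Lawson, G. Wu, X. Xi, Well-filtered spaces, compactness, and the lower topology, Houston J. Math. 46 (2020) 283--294.
\bibitem{NW} N. Nisan, A. Wigderson, Rounds in communication complexity revisited, SIAM J. Comput. 22 (1993) 211--219.
\bibitem{XuJi} X. Xu, W. Ji, Scott products and sobriety of countable meet-continuous dcpos, arXiv:2610.02642, 2026.
\end{thebibliography}

\end{document}
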